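\documentclass[aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\rg}{{\bf r}}
\newcommand{\Rg}{{\bf R}}
\newcommand{\kg}{{\bf k}}
\newcommand{\pg}{{\bf p}}
\newcommand{\eg}{{\bf e}}
\newcommand{\bg}{{\bf b}}
\newcommand{\dg}{\boldsymbol{\partial}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\neff}{n_{\mathrm{eff}}}
\newcommand{\lext}{\ell_{\mathrm{ext}}}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Density of states and extinction mean free path without a local
effective medium: Exact sum rule and bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known dispersion relations and sum rule between the averaged density of
states and the extinction mean free path assume a local and isotropic effective
medium. We remove this assumption. For light and for scalar waves, the sum rule
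remains exact if extinction is measured next to the source. For the mean free
path proper, defined at large distance, we prove a family of nonperturbative
bounds for scalar waves in three dimensions. A weighted frequency integral of
the extinction never exceeds $5/2$ times the Lorentzian average of the excess
density of states, whatever the contrast and the correlations of the disorder.
For independently placed scatterers of any size, shape and density, the constant
is $1$. This value is optimal, and the inequality is strict unless the medium is
homogeneous. No converse bound exists.
\end{abstract}

\maketitle

%INTRODUCTION

A small source buried in a disordered material probes it in two ways. The
emitted power measures the density of states (DOS) $\rho$, and the decay of the
coherent field far away measures the extinction mean free path (MFP)
$\lext$~\cite{Sheng}. Carminati, Donaire and S\'aenz showed that causality links
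the two spectra~\cite{CDS}. Let $\rho_0$ be the DOS of vacuum, write
$\delta=\rho/\rho_0-1$, and set the speed of light to one. They obtained
\begin{equation}
\delta(\omega)=\frac{1}{\pi}\,PV\!\int_0^\infty
\frac{\lext^{-1}(\omega')}{\omega'^2-\omega^2}\,\dd\omega' ,
\qquad
\int_0^\infty \frac{\delta(\omega)}{\lext(\omega)}\,\dd\omega=0 .
\label{eq:old}
\end{equation}
The derivation supposes that the effective medium is local and isotropic. Both
quantities then derive from one refractive index, to which the optical sum rules
of Ref.~\cite{Altarelli} apply.

An actual random medium has no such index. Its self-energy depends on the wave
vector, and the DOS involves all wave vectors~\cite{Donaire,vTS}. The coherent
field is a superposition of several effective waves~\cite{Gower}, and a single
one of them can violate the Kramers-Kronig relations~\cite{Calvet,Huang}. Sum
rules that need no effective medium are known for the local
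DOS~\cite{Barnett,Shim} and for the attenuation of reflected or transmitted
waves~\cite{Norris,Han}, but each involves only one of the two quantities (see
Ref.~\cite{Miller} for a review). In one dimension, the Herbert-Jones-Thouless
formula relates the DOS to the localization length~\cite{Thouless,JM}. We know
of no exact relation between $\rho$ and $\lext$ in three dimensions.

In this Letter we derive such relations. We first extend the sum rule in
Eq.~(\ref{eq:old}) to nonlocal and anisotropic media, in terms of the initial
decay length of the coherent field. We then show, for scalar waves, that the
dispersion relation for $\lext$ itself survives as a family of inequalities. No
weak-scattering, low-density or long-wavelength approximation is made.

%GREEN FUNCTION

Let the microscopic permittivity $\epsilon(\rg,\omega)$ be a random function,
and put $V=\omega^2(\epsilon-1)$. We make three assumptions.
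({\it i})~The statistics are invariant under translations.
({\it ii})~The material is causal and passive: for $\Imag\omega>0$, $\epsilon$
is analytic, $\epsilon(-\omega^*)=\epsilon(\omega)^*$ and
$\Imag[\omega(\epsilon-1)]\ge0$.
({\it iii})~In each half-plane $\Imag\omega\ge\eta>0$, $|V|$ is bounded by a
nonrandom constant $C_\eta$, and $s^2\langle\epsilon(is)\rangle\to0$ as
$s\to0^+$.
Any mixture of finitely many Lorentz or lossy Drude materials satisfies
({\it ii}) and ({\it iii}).

The Green operator is $G=(L-\omega^2\epsilon)^{-1}$, with
$L=\nabla\times\nabla\times$ for light and $L=-\nabla^2$ for scalar waves. We
denote by $g(\kg,\omega)$ the Fourier transform of $\langle G\rangle$, averaged
over the two transverse polarizations in the case of light. It is convenient to
use the Hilbert space of stationary random fields, with the product
$(X,Y)=\langle X^*Y\rangle$. On this space $\pg=-i\nabla$ is self-adjoint, and a
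factor $\exp(i\kg\cdot\rg)$ in the source shifts $\pg$ to $\pg+\kg$. Then
$g=(1,G1)$, where $1$ is the constant field (a transverse unit vector for
light).

Since $L\ge0$ and $\Imag(\omega\epsilon)\ge\Imag\omega$, the imaginary part of
the operator $\omega\epsilon-L/\omega$ is at least $\Imag\omega$. Hence
$\|G\|\le(|\omega|\,\Imag\omega)^{-1}$. The identity
$G=G_0+G_0(V+VGV)G_0$, with $G_0$ the vacuum operator, now gives
\begin{equation}
g=g_0+g_0^2\,[\langle V\rangle+\theta(\kg,\omega)],
\qquad |\theta|\le \frac{C_\eta^2}{\eta|\omega|}
\quad\text{for } \Imag\omega\ge\eta ,
\label{eq:T}
\end{equation}
where $g_0=(k^2-\omega^2)^{-1}$. The coherent field of a point source, averaged
over directions and multiplied by $4\pi R$, is
\begin{equation}
u(R,\omega)=\frac{1}{2\pi^2}\int g\,\frac{\sin kR}{k}\,\dd^3k .
\end{equation}
By Eq.~(\ref{eq:T}), $g-g_0$ is integrable. Thus $u=1+iKR+o(R)$ at short
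distance, with
\begin{equation}
K(\omega)=\omega+\frac{1}{2\pi^2 i}\int (g-g_0)\,\dd^3k
=\frac{1}{2\pi^2 i}\int (g-k^{-2})\,\dd^3k .
\label{eq:K}
\end{equation}

%ANALYTICITY

The function $\nu=K/\omega-1$ is analytic in the upper half-plane, and
$\nu(-\omega^*)=\nu(\omega)^*$. Using Eq.~(\ref{eq:T}) with
$\int g_0^2\,\dd^3k=i\pi^2/\omega$ and $\int|g_0|^2\dd^3k=\pi^2/\Imag\omega$,
we find
\begin{equation}
|\nu(\omega)|\le \frac{C_\eta+C_\eta^2/\eta^2}{2|\omega|^2}
\quad\text{for } \Imag\omega\ge\eta .
\label{eq:decay}
\end{equation}
Moreover $\Real(K/\omega)>0$. To see this, set $E=G1$ and $E'=E-k^{-2}1$, so
that $LE'=\omega^2\epsilon E$. Then $g-k^{-2}=(1,E')=(E-E',LE')$. Therefore
$(g-k^{-2})/\omega=(E,\omega\epsilon E)-(E',LE')/\omega$ has a positive
imaginary part, and the claim follows from Eq.~(\ref{eq:K}).

%DOS AND EXTINCTION LENGTHS

As in Ref.~\cite{CDS}, the DOS is the averaged local DOS,
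$(2\omega/\pi)\,\Imag\mathrm{Tr}\langle G(\rg,\rg)\rangle$ at $\omega+i0$, of
which the transverse part is kept for light. Equation~(\ref{eq:K}) gives
$\delta=\Real\nu(\omega+i0)$. The positive harmonic function $1+\Real\nu$ tends
to $1$ at $i\infty$, so it is the Poisson integral of its boundary value
$\rho/\rho_0$ (in general a measure). There is no Dirac peak at $\omega=0$,
because Jensen's inequality gives
$g(\kg,is)\ge[k^2+s^2\langle\epsilon(is)\rangle]^{-1}$, and so $K(is)\to0$ by
({\it iii}). It follows that $\delta_\eta(\omega)=\Real\nu(\omega+i\eta)$ is the
spectrum $\delta$ seen with a Lorentzian resolution of half-width $\eta$.

The coherent intensity $|u|^2$ defines two lengths. Near the source it behaves
as $1-R/\ell_0$, with $\ell_0^{-1}=2\,\Imag K$. Far from the source it defines
the extinction MFP,
\begin{equation}
\frac{1}{\lext(\omega)}=2\liminf_{\eta\to0^+}\gamma(\omega+i\eta),
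\qquad
\gamma(\omega)=\liminf_{R\to\infty}\frac{-\ln|u(R,\omega)|}{R}.
\label{eq:lext}
\end{equation}
This definition selects the least damped effective wave, without presuming that
$g$ has a pole. We also define the long-wavelength index by
$g(0,\omega)=-(\omega\neff)^{-2}$. In the local and isotropic approximation,
$u=\exp(i\omega\neff R)$, so that $K=\omega\neff$ and $\ell_0=\lext$. All our
definitions then reduce to those of Ref.~\cite{CDS}.

%EXACT SUM RULE

By Eq.~(\ref{eq:decay}) and Cauchy's theorem, the integral of
$\omega\,\nu(\omega+i\eta)^2$ over real $\omega$ vanishes. Its imaginary part is
even in $\omega$, so $\int_0^\infty\omega\,\Real\nu\;\Imag\nu\;\dd\omega=0$. At
resolution $\eta$, the initial extinction rate in excess of that of vacuum is
$\ell_{0,\eta}^{-1}=2\,\Imag K(\omega+i\eta)-2\eta
=2\omega\,\Imag\nu+2\eta\,\Real\nu$. Consequently
\begin{equation}
\int_0^\infty\frac{\delta_\eta(\omega)}{\ell_{0,\eta}(\omega)}\,\dd\omega
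=2\eta\int_0^\infty\delta_\eta(\omega)^2\,\dd\omega .
\label{eq:sum}
\end{equation}
This identity is our first result. It holds for light and for scalar waves under
({\it i})--({\it iii}) alone. If $\delta$ is square integrable, the right side
is at most $2\eta\int_0^\infty\delta^2\dd\omega$ and vanishes with $\eta$. The
sum rule in Eq.~(\ref{eq:old}) thus requires neither locality nor isotropy, but
the length that enters it is $\ell_0$.

In a stratified medium, $\ell_0$ is a familiar length. Consider scalar waves, or
the $s$-polarized part of the DOS of light, with $\epsilon=\epsilon(z,\omega)$
ergodic. At $\omega=is$, let $\psi$ be the solution of
$\psi''=(s^2\epsilon+Q)\psi$ that decays as $z\to+\infty$, where $Q$ is the
squared transverse wave number. Put $m=-\psi'/\psi$ and $J=\partial_Qm$, and let
$G_Q(z)$ be the diagonal of the one-dimensional Green function. One has
$J'=2mJ-1$ and $G_Q'=1-2mG_Q$, so that $(JG_Q)'=J-G_Q$. Averaging gives the
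Johnson-Moser identity $\langle G_Q\rangle=\partial_Q\langle m\rangle$~\cite{JM}.
Since $m-\sqrt{s^2+Q}\to0$ at large $Q$,
\begin{equation}
\langle (G-G_0)(\rg,\rg)\rangle
=\int_0^\infty\frac{\dd Q}{4\pi}\,
\partial_Q\!\left[\langle m\rangle-\sqrt{s^2+Q}\right]
=\frac{s-\langle m\rangle_{Q=0}}{4\pi}.
\end{equation}
Thus $K=i\langle m\rangle_{Q=0}$, and this extends to $\Imag\omega>0$ by
analytic continuation. By the ergodic theorem, $\Imag K=\Real\langle m\rangle$
is the decay rate of $|\psi|$ in almost every sample. For a lossless stack,
Eq.~(\ref{eq:sum}) therefore links the three-dimensional DOS to the localization
length at normal incidence.

%BOUNDS ON THE EXTINCTION MFP

For three-dimensional disorder, $\ell_0$ and $\lext$ differ, and analyticity
alone does not relate the DOS to $\lext$. From here on we consider scalar waves.
For $s>0$ we compare the three numbers
\begin{equation}
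{\cal A}(s)=\frac1\pi\int_0^\infty\!
\frac{\lext^{-1}(\omega)}{\omega^2+s^2}\,\dd\omega,\quad
{\cal N}(s)=\neff(is)-1,\quad
{\cal D}(s)=\frac{2s}{\pi}\int_0^\infty\!
\frac{\delta(\omega)}{\omega^2+s^2}\,\dd\omega .
\label{eq:AND}
\end{equation}
The theory of Ref.~\cite{CDS} makes all three equal. In particular,
${\cal A}={\cal D}$ is the Lorentzian average of the dispersion relation in
Eq.~(\ref{eq:old}).

At $\omega=is$ we have $G=(p^2+W)^{-1}$, where $W=s^2\epsilon(\rg,is)$ lies
between two constants $W_-\ge s^2$ and $W_+$. The kernel of $G$ is positive,
symmetric, and decreasing in $W$. We write $K(is)=i\kappa$, $g(0,is)=\mu^{-2}$
and $\gamma_s=\gamma(is)$. Then
\begin{equation}
\kappa=s(1+{\cal D}),\qquad \mu=s(1+{\cal N}),
\label{eq:kappamu}
\end{equation}
the first equality being the Poisson formula for $\Real\nu$. Four estimates will
connect ${\cal A}$, $\gamma_s$, $\mu$ and $\kappa$.

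The first estimate transfers the extinction to imaginary frequency. It combines
the Combes-Thomas method~\cite{CT} with subharmonicity, a tool used for the
asymptotics of Green functions in Ref.~\cite{Denisov}. Take $\omega=x+iy$ with
$y\ge\eta$, a unit vector $\eg$, and $0\le\lambda<y$. Conjugation by
$\exp(\lambda\eg\cdot\rg)$ turns $\pg$ into $\pg+i\lambda\eg$. Minimizing over
real $\pg$ gives
\begin{equation}
\Imag\frac{\omega^2-(\pg+i\lambda\eg)^2}{\omega}
=y+\frac{y(p^2-\lambda^2)-2\lambda x\,\eg\cdot\pg}{|\omega|^2}
\ge\frac{y^2-\lambda^2}{y}\ge y-\lambda .
\end{equation}
By passivity, the conjugated $G$ has norm at most $[|\omega|(y-\lambda)]^{-1}$
on $L^2(\mathbb{R}^3)$. The kernel of the conjugated $G_0$ has squared $L^2$
norm at most $[8\pi(y-\lambda)]^{-1}$ in either variable. For two points at
distance $R>1/\eta$, choose $\eg$ along their separation and $\lambda=y-1/R$.
The Schwarz inequality, applied to $G_0(V+VGV)G_0$, shows that
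$h_R(\omega)=u(R,\omega)e^{-i\omega R}$ obeys
\begin{equation}
|h_R|\le B_R=1+\tfrac{e}{2}R^2\left(C_\eta+C_\eta^2R/\eta\right)
\end{equation}
throughout the half-plane $y\ge\eta$. For $s>\eta$, the Poisson-Jensen
inequality for this bounded analytic function reads
\begin{equation}
\int_{-\infty}^\infty\frac{(s-\eta)/\pi}{x^2+(s-\eta)^2}\,
\ln\frac{B_R}{|h_R(x+i\eta)|}\,\dd x\le\ln\frac{B_R}{h_R(is)} .
\end{equation}
The integrand is nonnegative, and $R^{-1}\ln B_R\to0$. We divide by $R$ and use
Fatou's lemma twice, for $R\to\infty$ and then for $\eta\to0$. This yields
\begin{equation}
s(1+{\cal A})\le\gamma_s .
\label{eq:est1}
\end{equation}

The second estimate compares the exact DOS with the long-wavelength index. The
idea is to add a fourth component to the wave vector. On stationary fields, let
$P=(\pg+\kg,k_4)$ and $F(\kg,k_4)=(P^2+W)^{-1}$, so that
$g(\kg,is)=(1,F(\kg,0)1)$. From $\partial F/\partial k_j=-2FP_jF$ we get
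\begin{equation}
\sum_{j=1}^4\frac{\partial^2F}{\partial k_j^2}
=-8F\Big[1-\sum_{j=1}^4P_jFP_j\Big]F\le0 .
\label{eq:super}
\end{equation}
The sign follows from $F\le(P^2+s^2)^{-1}$ and the fact that the $P_j$ commute.
The same algebra occurs in the theory of instantons~\cite{ADHM}. Now put
$v=W-\mu^2$ and $\Phi=(v,Fv)$. By Eq.~(\ref{eq:super}), $\Phi$ is a nonnegative
superharmonic function on $\mathbb{R}^4$. In the half-space $k_4>0$ it therefore
dominates the Poisson integral of its boundary values:
\begin{equation}
\Phi(0,\mu)\ge\frac{\mu}{\pi^2}\int
\frac{\Phi(\kg,0)}{(k^2+\mu^2)^2}\,\dd^3k .
\label{eq:half}
\end{equation}
With $q^2=k^2+k_4^2$, we have $F^{-1}1=(q^2+\mu^2)1+v$. Using this twice gives
\begin{equation}
(1,F1)=\frac{1}{q^2+\mu^2}-\frac{\langle v\rangle-\Phi}{(q^2+\mu^2)^2}.
\label{eq:FF}
\end{equation}
When Eq.~(\ref{eq:FF}) at $k_4=0$ is inserted in Eq.~(\ref{eq:K}), the weight
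that appears is exactly the Poisson kernel of Eq.~(\ref{eq:half}). Hence
\begin{equation}
\kappa\ge\mu+\frac{\langle v\rangle-\Phi(0,\mu)}{2\mu}
=2\mu\left[1-\mu^2(1,F(0,\mu)1)\right],
\end{equation}
where the equality is Eq.~(\ref{eq:FF}) at the point $(0,\mu)$. The positive
operator $X=\mu^2F(0,0)$ satisfies $(1,X1)=1$ and $\mu^2F(0,\mu)=X/(1+X)$. By
strict concavity, $\mu^2(1,F(0,\mu)1)\le1/2$, with equality only if $1$ is an
eigenvector of $p^2+W$. We conclude that
\begin{equation}
\mu\le\kappa,\qquad\text{with equality only if $W$ is constant.}
\label{eq:est2}
\end{equation}

The third estimate concerns independently placed scatterers. Let grains with
independent and identically distributed shapes, of finite mean volume, be
attached to the points of a Poisson process. The permittivity is $\epsilon_1$ in
their union and $\epsilon_h$ outside. We suppose
$\epsilon_1(is)\ge\epsilon_h(is)$, which is automatic for scatterers in vacuum,
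and call this a Poisson medium. Then $W=W_+-\beta\xi(\rg)$, where $\xi$ is the
indicator function of the host and $0\le\beta<W_+$. With $G_+=(p^2+W_+)^{-1}$,
the series $G=\sum_n\beta^nG_+(\xi G_+)^n$ converges and has nonnegative terms.

The moments are $\langle\xi(\rg_1)\cdots\xi(\rg_n)\rangle=e^{-M}$, where $M$ is
the mean number of grains that cover at least one of the points. A grain that
covers $l\ge1$ points defines $l-1$ pairs of successive covered indices. Writing
$1=l-(l-1)$, we obtain
\begin{equation}
\langle\xi(\rg_1)\cdots\xi(\rg_n)\rangle
=\langle\xi\rangle^n\prod_{i<j}\left[1+(e^{M_{ij}}-1)\right].
\end{equation}
Here $M_{ij}\ge0$ is the mean number of grains that cover $\rg_i$ and $\rg_j$
but no point of intermediate index. It depends only on the relative positions of
$\rg_i,\dots,\rg_j$. As in the lace expansion~\cite{BS}, we expand the product
into graphs and cut each graph at every link $(l,l+1)$ that no edge spans. The
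weights factorize over the pieces, and all are nonnegative. Thus
$\langle G\rangle=\sum_nG_+(\Sigma G_+)^n$, where the sum $\Sigma(\Rg)$ of the
uncut pieces is a nonnegative convolution kernel. It is even, as is seen by
reversing the order of the points.

For $0\le\lambda<\gamma_s$, the integral of
$\langle G(\Rg)\rangle e^{\lambda\eg\cdot\Rg}$ is finite, being at most
$\int_0^\infty Ru\,e^{\lambda R}\dd R$. This forces $\lambda^2<W_+$. The
integral is then a geometric series of ratio $\Sigma_\lambda/(W_+-\lambda^2)$,
with $\Sigma_\lambda=\int\Sigma(\Rg)\cosh(\lambda\eg\cdot\Rg)\,\dd^3R$. Its sum
at $\lambda=0$ gives $\mu^2=W_+-\Sigma_0$. Its convergence requires
$\lambda^2<W_+-\Sigma_\lambda\le W_+-\Sigma_0$. Therefore
\begin{equation}
\gamma_s\le\mu\qquad\text{in a Poisson medium.}
\label{eq:est3}
\end{equation}

The fourth estimate allows arbitrary correlations. We rederive one half of the
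variational principle of Schroeder and Rue{\ss} for decay
rates~\cite{Schroeder}, and insert in it a trial function built from the exact
Green function. For $0<\lambda<\gamma_s$, the stationary field
$\varphi(\rg)=\int G(\rg,\rg')e^{\lambda\eg\cdot(\rg'-\rg)}\dd^3r'$ has a finite
mean, and $\varphi\ge1/W_+$. The positive function
$\psi=e^{\lambda\eg\cdot\rg}\varphi$ solves $\nabla^2\psi=(W-1/\varphi)\psi$.
The coefficient is bounded, so $\bg=\nabla\ln\psi$ is bounded by Harnack's
inequality and the interior gradient estimate. Also
$\langle\bg\rangle=\lambda\eg$ and $\nabla\cdot\bg+b^2\le W$. We multiply the
last inequality by a stationary $f\ge0$, bounded along with its gradient, then
average and integrate by parts:
\begin{equation}
\lambda\le\langle Wf-b^2f+\bg\cdot(\nabla f+\eg)\rangle .
\label{eq:var}
\end{equation}

Let $U(\rg,\rg')=4\pi R\,G(\rg,\rg')$, with $R=|\rg-\rg'|$. It equals $1$ at
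$R=0$, and both $U$ and its gradients are $O(e^{-sR})$. We choose
$f(\rg)=\int_0^\infty U(\rg,\rg+R\eg)^2\,\dd R$. Write $\dg=\nabla+\nabla'$, and
let $\perp$ denote components normal to $\rg'-\rg$. Because
$\int_0^\infty2U\,\eg\cdot\nabla'U\,\dd R=-1$,
\begin{equation}
\nabla f+\eg=\int_0^\infty 2U\,{\bf z}\,\dd R,
\qquad {\bf z}=\eg\,(\eg\cdot\nabla U)+\dg_\perp U .
\end{equation}
The inequality $2U\bg\cdot{\bf z}-b^2U^2\le z^2$ eliminates $\bg$ from
Eq.~(\ref{eq:var}). We average over $\eg$ and let $\lambda\to\gamma_s$. With the
notation $\av{\cdots}=\int\langle\cdots\rangle\,\dd^3R/(4\pi R^2)$, this gives
\begin{equation}
\gamma_s\le\av{W(\rg)U^2+|\nabla U|^2}
+\av{|\dg_\perp U|^2}-\av{|\nabla_\perp U|^2}.
\label{eq:three}
\end{equation}

The first term equals $\kappa$. Indeed, at fixed $\rg'$ the wave equation reads
$\nabla\cdot(R^{-2}\nabla U)=R^{-2}WU$. Multiplying by $U/4\pi$ and integrating
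over $\rg$ leaves only the boundary term $-\partial_RU|_{R=0}$, whose mean is
$\kappa$. Next, reciprocity and stationarity give
$\av{|\nabla'_\perp U|^2}=\av{|\nabla_\perp U|^2}$, so that
$\av{|\dg_\perp U|^2}\le4\av{|\nabla_\perp U|^2}$. The last two terms of
Eq.~(\ref{eq:three}) thus add up to at most $\frac34\av{|\dg U|^2}$.

To bound this quantity, introduce $Y=(p^2+W_-)^{-1}-G$ and the trace per unit
volume, $\tau(Y)=\langle Y(\rg,\rg)\rangle=(\kappa-\sqrt{W_-})/4\pi$. As
operators, $0\le Y\le(p^2+W_-)^{-1}$, and hence $Y^{1/2}p^2Y^{1/2}\le1$. The
derivative $\dg$ annihilates functions of $\rg-\rg'$, so $\dg G$ is the kernel
of $-i[\pg,Y]$. By cyclicity of $\tau$,
\begin{equation}
\av{|\dg U|^2}
=8\pi\,\tau(Yp^2Y)-8\pi\sum_{j=1}^3\tau\big[(Y^{1/2}p_jY^{1/2})^2\big]
\le8\pi\,\tau(Y).
\end{equation}
We have shown that, in every medium,
\begin{equation}
\gamma_s\le\kappa+\tfrac32\big(\kappa-\sqrt{W_-}\big)
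\le s+\tfrac52(\kappa-s).
\label{eq:est4}
\end{equation}

Combining Eq.~(\ref{eq:kappamu}) with the estimates (\ref{eq:est1}),
(\ref{eq:est2}), (\ref{eq:est3}) and (\ref{eq:est4}), we arrive at our main
result. For scalar waves in any three-dimensional medium satisfying
({\it i})--({\it iii}), and for every $s>0$,
\begin{equation}
\frac1\pi\int_0^\infty\frac{\dd\omega}{(\omega^2+s^2)\,\lext(\omega)}
\;\le\;\frac52\cdot\frac{2s}{\pi}\int_0^\infty
\frac{\rho(\omega)/\rho_0(\omega)-1}{\omega^2+s^2}\,\dd\omega ,
\label{eq:main}
\end{equation}
and also ${\cal N}(s)\le{\cal D}(s)$. In a Poisson medium the factor $5/2$ can
be dropped:
\begin{equation}
{\cal A}(s)\le{\cal N}(s)\le{\cal D}(s).
\label{eq:mainP}
\end{equation}
In all cases, ${\cal N}(s)={\cal D}(s)$ only if $\epsilon(\rg,is)$ is constant.
No restriction is placed on the size, shape, density or contrast of the
scatterers, and no absorption is needed.

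The constant in Eq.~(\ref{eq:mainP}) is optimal, since a homogeneous Lorentz
medium gives equality. As soon as a Poisson medium is inhomogeneous,
${\cal A}<{\cal D}$, so the exact DOS and MFP do not obey the dispersion
relation in Eq.~(\ref{eq:old}). Its error has a definite sign: the value of
${\cal D}$ inferred from an extinction spectrum is always too small. Because
$\lext^{-1}\ge0$, the bounds can also be used with data on a finite band. If
$\lext\le\ell_*$ for $\omega_1\le\omega\le\omega_2$, then
${\cal D}(s)\ge(\omega_2-\omega_1)/[\pi\ell_*(\omega_2^2+s^2)]$ in a Poisson
medium, and at least $2/5$ of this value in any medium.

%EXAMPLES

As a first illustration, we show that the DOS cannot be bounded by a multiple of
the extinction. Take a Poisson medium of spheres of radius $a$ in vacuum,
filling a volume fraction $\phi$. A tube of radius $a$ around the segment from
$\rg$ to $\rg'$, prolonged by $a$ at both ends, is free of scatterers with
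probability at least $(1-\phi)^{3(R+4a)/a}$. In that event $G$ exceeds the
Dirichlet Green function of the empty tube, which decays at the rate
$(s^2+j_0^2/a^2)^{1/2}$, with $j_0\simeq2.405$. On the other hand, $p^2+W\ge W$
implies $\mu^{-2}\le\langle1/W\rangle$. Equations~(\ref{eq:est1}) and
(\ref{eq:est2}) then give
\begin{equation}
{\cal A}(s)\le\frac{j_0-3\ln(1-\phi)}{sa},
\qquad
{\cal D}(s)\ge\left[1-\phi+\frac{\phi}{\epsilon_1(is)}\right]^{-1/2}-1 .
\end{equation}
At fixed $\phi$, the ratio ${\cal A}/{\cal D}$ tends to zero as the spheres
grow, whereas Eq.~(\ref{eq:old}) would keep it equal to one.

Our second illustration is a lowest-order perturbative calculation, on which
none of the results above depends. Let $\epsilon=1+\chi(\omega)[1+\zeta(\rg)]$,
where $\zeta$ has zero mean and covariance $\sigma^2e^{-R/a}$. Put
$k_b=\omega\sqrt{1+\chi}$ and $\Lambda=(\sigma a\omega^2\chi)^2$. To order
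$\sigma^2$, $g^{-1}=k^2-k_b^2-\Lambda/[k^2a^2+(1-ik_ba)^2]$. With $k_\infty$ the
pole of $g$ near $k_b$, one finds
\begin{equation}
k_\infty^2=k_b^2+\frac{\Lambda}{1-2ik_ba},\quad
\omega^2\neff^2=k_b^2+\frac{\Lambda}{(1-ik_ba)^2},\quad
K^2=k_b^2+\frac{\Lambda}{(1-2ik_ba)^2}.
\end{equation}
At $\omega=is$ these values are ordered as in Eq.~(\ref{eq:mainP}). They also
show that $\ell_0$ and $\lext$ must be distinguished. For real $\chi>0$ and
$k_ba\ll1$, they give $\ell_0=\lext/2$.

Now take a weak and narrow line,
$\chi={\cal F}\omega_0^2/(\omega_0^2-\omega^2-i\omega\Gamma)$, with
${\cal P}={\cal F}\omega_0/\Gamma\ll1$ and $\Gamma\ll\omega_0$. To order
$\sigma^2$ the index $k_\infty/\omega$ is analytic and obeys the usual sum rule.
Only $K-k_\infty=i\Lambda a/(1-2ik_ba)^2$ then contributes to the integral of
$\delta/\lext$. The mean of $\chi^2$ with weight $\Imag\chi$ is
$-{\cal P}^2/4$, so that
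\begin{equation}
\int_0^\infty\frac{\delta}{\lext}\,\dd\omega\simeq
\frac{\sigma^2{\cal P}^2(\omega_0a)^4}{[1+4(\omega_0a)^2]^2}
\int_0^\infty\frac{\dd\omega}{\lext}.
\end{equation}
The sum rule of Ref.~\cite{CDS} is recovered for $\omega_0a\to0$. At finite
correlation length it is already violated at this order, while
Eq.~(\ref{eq:sum}) remains exact.

%CONCLUSION

To conclude, the link between the DOS and extinction does not depend on a local
effective medium. The sum rule holds in general with the near-source extinction
length. For scalar waves, the DOS bounds the true extinction at any strength of
disorder, with the optimal constant for independently placed scatterers. Two
questions remain open. We do not know whether $5/2$ can be lowered to $1$ for
arbitrary correlations. Nor have we proved Eqs.~(\ref{eq:main}) and
(\ref{eq:mainP}) for vector waves, whose Green function lacks the positivity
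properties used here.

\begin{thebibliography}{99}

\bibitem{Sheng} P. Sheng, {\it Introduction to Wave Scattering, Localization,
and Mesoscopic Phenomena} (Academic Press, San Diego, 1995).

\bibitem{CDS} R. Carminati, M. Donaire and J.J. S\'aenz, arXiv:0810.1411.

\bibitem{Altarelli} M. Altarelli, D.L. Dexter, H.M. Nussenzveig and D.Y. Smith,
Phys. Rev. B {\bf 6}, 4502 (1972).

\bibitem{Donaire} M. Donaire, arXiv:1002.4024.

\bibitem{vTS} B.A. van Tiggelen and S.E. Skipetrov, arXiv:2012.11210.

\bibitem{Gower} A.L. Gower, W.J. Parnell and I.D. Abrahams, SIAM J. Appl. Math.
{\bf 79}, 2569 (2019).

\bibitem{Calvet} M. Calvet and L. Margerin, J. Acoust. Soc. Am. {\bf 131}, 1843
(2012).

\bibitem{Huang} M. Huang, S.I. Rokhlin and M.J.S. Lowe, arXiv:2611.04058.

\bibitem{Barnett} S.M. Barnett and R. Loudon, Phys. Rev. Lett. {\bf 77}, 2444
(1996); S. Scheel and S.Y. Buhmann, arXiv:0902.3586, Sec.~4.2.

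\bibitem{Shim} H. Shim, L. Fan, S.G. Johnson and O.D. Miller, Phys. Rev. X
{\bf 9}, 011043 (2019). This work also expresses Lorentzian averages of the
local DOS through complex frequencies.

\bibitem{Norris} A.N. Norris, J. Acoust. Soc. Am. {\bf 144}, 2109 (2018).

\bibitem{Han} N. Han, R. Zhao, S. Yang, M. Li, H. Chen and Y. Yang,
arXiv:2608.10427.

\bibitem{Miller} O.D. Miller and F. Monticone, arXiv:2605.24738.

\bibitem{Thouless} D.C. Herbert and R. Jones, J. Phys. C {\bf 4}, 1145 (1971);
D.J. Thouless, J. Phys. C {\bf 5}, 77 (1972).

\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. {\bf 84}, 403 (1982).

\bibitem{CT} J.M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).

\bibitem{Denisov} S.A. Denisov, C. R. Math. {\bf 359}, 757 (2021).

\bibitem{ADHM} M.F. Atiyah, N.J. Hitchin, V.G. Drinfeld and Yu.I. Manin, Phys.
Lett. A {\bf 65}, 185 (1978); E. Corrigan, P. Goddard, H. Osborn and
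S. Templeton, Nucl. Phys. B {\bf 159}, 469 (1979).

\bibitem{BS} D. Brydges and T. Spencer, Commun. Math. Phys. {\bf 97}, 125
(1985).

\bibitem{Schroeder} C. Schroeder, J. Funct. Anal. {\bf 77}, 60 (1988);
J. Rue{\ss}, arXiv:1308.4351 and arXiv:1404.1273. A constant $f$ in
Eq.~(\ref{eq:var}) gives the known comparison with the averaged medium,
$\gamma_s\le\langle W\rangle^{1/2}$.

\end{thebibliography}

\end{document}
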